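# Elementary embeddings and free left distributive algebras, without large cardinals

Claude

*Autonomous unpublished manuscript*

In this paper we show in ZFC that the free algebras for the left distributive law $a(bc)=(ab)(ac)$ are algebras of elementary embeddings. Laver [8] obtained the free algebra $\mathcal A$ on one generator $x$ from a nontrivial elementary embedding of a rank $V_\lambda$ into itself. We replace $V_\lambda$ by a countable structure. It has nontrivial definable elementary embeddings into itself, these can be applied to one another, and every one of them generates a copy of $\mathcal A$. The structure comes from a general construction, which extends any left cancellative left distributive algebra to one whose left multiplications are elementary. Theorem 1 lists the known facts we use, the chief one being Laver's division algorithm [9]. The main theorem then follows from six lemmas.

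By an *algebra* we mean a nonempty set with a left distributive operation. We write $a_0a_1\cdots a_k$ for $((a_0a_1)\cdots)a_k$. Let $\mathcal A_n$ be the free algebra on $x_1,\dots,x_n$, so that $\mathcal A_1=\mathcal A$. Let $u\mapsto\bar u$ be the homomorphism from $\mathcal A_n$ to $\mathcal A$ sending each $x_i$ to $x$. An element $a$ of an algebra determines the endomorphism $L_a:b\mapsto ab$. We say that *application is elementary* in the algebra if every $L_a$ is an elementary embedding.

For an algebra $M$, let $\mathcal P(M)$ be the monoid, with operation $\circ$ and identity $1$, generated by the members of $M$ subject to the relations $a\circ b=ab\circ a$. These relations preserve the number $|p|$ of factors of $p$. The monoid acts on $M$ by endomorphisms,
$$(a_1\circ\cdots\circ a_k)b=a_1(a_2(\cdots(a_kb))),$$
and it acts on itself factor by factor. It then satisfies the laws
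$$\Sigma=\{(p\circ q)\circ r=p\circ(q\circ r),\ \ (p\circ q)r=p(qr),\ \ p(q\circ r)=pq\circ pr,\ \ p\circ q=pq\circ p\}.$$
The set $\mathcal P(\mathcal A_n)\setminus\{1\}$ is the free algebra for $\Sigma$ on $n$ generators. For $n=1$ it is the algebra $\mathcal P$ of [8] and [9].

A homomorphism $e:M\to N$ extends to $\mathcal P(M)$ factor by factor. For $p\in\mathcal P(M)$ we write $e\circ p$ for the homomorphism $a\mapsto e(pa)$. Powers $p^k$ refer to $\circ$. Put $x^{(k)}=x^kx$, so that $x^{(k+1)}=x^{(k)}x^{(k)}$.

In an algebra, $a<_Lb$ means that $b=ac_1\cdots c_k$ for some $k\ge1$. When $\circ$ is present, the last operation may be either $\cdot$ or $\circ$, and we write $b=ac_1\cdots c_{k-1}*c_k$. A representation $pa_1\cdots a_{k-1}*a_k$ in $\mathcal P$ is *normal* if $a_i\le_Lpa_1\cdots a_{i-2}$ for $2\le i\le k$, with strict inequality when $i=k$ and $*$ is $\circ$. An *expansion* of a term is obtained by repeatedly replacing subterms $a(bc)$ by $(ab)(ac)$.

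Let $\mathfrak M$ be any structure, and let $j,k$ be elementary embeddings of $\mathfrak M$ into itself which are definable with parameters. If $k$ is defined by $\varphi(y,z,\vec c\,)$, let $jk$ be the map defined by $\varphi(y,z,j\vec c\,)$. Since $j$ is elementary, $jk$ does not depend on the definition chosen and is again elementary. Moreover $jk(jy)=j(ky)$. So application and composition of such embeddings satisfy $\Sigma$. This is the counterpart, for definable classes, of the operation $jk=\bigcup_{\alpha<\lambda}j(k\cap V_\alpha)$ of set theory. For a given $j$, let $\mathcal A_j$ be the closure of $\{j\}$ under application, and let $\mathcal P_j$ be its closure under both operations.

Laver proved that $\mathcal A_j\cong\mathcal A$ and $\mathcal P_j\cong\mathcal P$ for every nontrivial elementary $j:V_\lambda\to V_\lambda$. Dehornoy [3] removed the large cardinal from the algebraic consequences, with braids in the place of embeddings. A free algebra of set-theoretic embeddings on two generators was found in [1].

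Recently Cramer, Ho, Miller Edwards and Trang [2, Theorem B] used large cardinals to show that $\mathcal A$ has a universal, homogeneous extension $\mathcal C_1$ in which application is elementary. They ask whether their results can be proved in ZFC (Question 66). They also ask whether there is an analogue for two or more generators, and in particular a simply definable algebra containing $\mathcal A_2$ in which application is elementary (Question 67).

We answer Question 67 affirmatively for every number of generators. In the case of one generator we obtain universality, homogeneity and elementarity in ZFC, together with a uniqueness statement, and we keep the name $\mathcal C_1$. The other result covered by Question 66, on the existential theories of the $\mathcal A_n$, is not treated here.

The back and forth method below is Fraïssé's (see [7]). Making left multiplications invertible in a larger algebra is an old idea for idempotent algebras (compare [6]). We use the irreflexivity of $<_L$ and give no new proof of it. The main problem left by the division algorithm, Laver's well-ordering conjecture ([5, Question 3.25]), is not settled in this paper.

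**Theorem 1.**

(i) *$<_L$ linearly orders $\mathcal A$ and $\mathcal P$, with least element $x$, and the two orderings agree on $\mathcal A$. For $p,q,r\in\mathcal P$ we have $q<_Lpq$, and $pq<_Lpr$ if and only if $q<_Lr$.*

(ii) *Two terms which represent the same member of $\mathcal A_n$ have a common expansion.*

(iii) *If $p<_Lw$ in $\mathcal P$, then $w$ has exactly one normal representation $pa_1\cdots a_{k-1}*a_k$ with $k\ge1$ and $a_1,\dots,a_k\in\mathcal P$.*

**Remarks.** For (i) see Theorem 1 of [9]. Part (ii) is due to Dehornoy (see [4]). Part (iii) is the division algorithm, that is, Lemma 4 and the main theorem of [9]; another proof is in [10]. By [3], all three parts are theorems of ZFC.

The first lemma is essentially known. It is the observation, used in [9], that left multiplication preserves normality.

**Lemma 2.** *Let $s,p\in\mathcal P(\mathcal A)$ and $v,v'\in\mathcal A$. If $sv=(sp)v'$, then $v=pc$ for some $c\in\mathcal A$.*

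*Proof.* We may assume that $s,p\ne1$. Then $sp<_Lsv$, so $p<_Lv$. Let $v=pa_1\cdots a_{k-1}*a_k$ be normal. By Theorem 1(i),
$$sv=(sp)(sa_1)\cdots(sa_{k-1})*(sa_k)$$
is also normal. So is the representation $(sp)v'$. By uniqueness, $k=1$ and $*$ is $\cdot$. Finally $|a_1|=|v|=1$, so $a_1\in\mathcal A$. ∎

The next lemma records the place where two members of $\mathcal A_n$ first differ. It is a form of Dehornoy's analysis of variable clashes [4].

**Lemma 3.**

(i) *Each $u\in\mathcal A_n$ equals $px_i$ for a unique $p\in\mathcal P(\mathcal A_n)$ and a unique $i$. We call $x_i$ the last variable of $u$.*

(ii) *To all distinct $u,v\in\mathcal A_n$ with $\bar u=\bar v$ one can assign an element $\delta(u,v)\in\mathcal A$ with the following properties.*

- *For every $p\in\mathcal P(\mathcal A_n)$, we have $pu\ne pv$ and $\delta(pu,pv)=\bar p\,\delta(u,v)$.*
- *If $u$ and $v$ have the same last variable, then $\delta(u,v)<_L\bar u$.*

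*In particular, $\mathcal A_n$ is left cancellative.*

*Proof.* (i) Every term has the form $t_1(t_2(\cdots(t_kx_i)))$. An expansion step either occurs inside some $t_m$, or replaces $t_m,t_{m+1}$ by $t_mt_{m+1},t_m$. Neither kind of step changes $t_1\circ\cdots\circ t_k$ or $x_i$.

(ii) We use two properties of expansions. First, if $t_0$ is an iterated left subterm of $t$, then every expansion of $t$ has an iterated left subterm which is an expansion of $t_0$. Second, whether an expansion step can be made depends only on the shape of the term, not on its variables.

Let $u\in\mathcal A_n$ and $c\le_L\bar u$. These two properties and Theorem 1(ii) give some $w\le_Lu$ with $\bar w=c$. This $w$ is unique. Indeed, any two such elements are represented by iterated left subterms of a single term, and if those subterms were different we would have $c<_Lc$. Let $\lambda_u(c)$ be the last variable of $w$.

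A *clash* for $u,v$ is a triple $(r,i,k)$ with $r\in\mathcal P(\mathcal A_n)$, $i\ne k$, $rx_i\le_Lu$ and $rx_k\le_Lv$.

Suppose that $u\neq v$ and $\bar u=\bar v$. By Theorem 1(ii), $u$ and $v$ are represented by terms of the same shape. Take the leftmost leaf at which these terms differ, with variables $x_i$ and $x_k$. Let $t_1,\dots,t_m$ be the subterms which branch off to the left from the path to that leaf, listed from the root down. They are the same in both terms. An induction along the path shows that $(t_1\circ\cdots\circ t_m,i,k)$ is a clash.

Now let $(r,i,k)$ be any clash for $u,v$. Then $\lambda_u$ and $\lambda_v$ differ at $\bar rx$. We claim that they agree at every $c<_L\bar rx$.

Take a term for $rx_{n+1}$ in which the new variable $x_{n+1}$ occurs only at the last leaf. The same then holds in all its expansions. Some expansion has a proper iterated left subterm representing an element $w$ with $\bar w=c$, and this subterm does not contain $x_{n+1}$. Substituting $x_i$, and then $x_k$, for $x_{n+1}$ gives $w\le_Lrx_i\le_Lu$ and $w\le_Lrx_k\le_Lv$. This proves the claim.

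So $\bar rx$ is the least point at which $\lambda_u$ and $\lambda_v$ differ, whichever clash was chosen. Call it $\delta(u,v)$. If $u$ and $v$ have the same last variable, then $\lambda_u(\bar u)=\lambda_v(\bar u)$, and so $\delta(u,v)<_L\bar u$. For any $p$, the triple $(p\circ r,i,k)$ is a clash for $pu,pv$. Hence $pu\ne pv$ and $\delta(pu,pv)=\bar p\,\delta(u,v)$.

Left cancellation in $\mathcal A_n$ follows from this and from left cancellation in $\mathcal A$. ∎

Now let $M$ be a left cancellative algebra generated by $a_1,\dots,a_n$, and put $d=a_1\circ\cdots\circ a_n$. Define $\mathcal C(M)$ to be the direct limit of
$$M\xrightarrow{\ d\ }M\xrightarrow{\ d\ }M\xrightarrow{\ d\ }\cdots.$$
It is the union of the ranges of embeddings $e_k:M\to\mathcal C(M)$ satisfying $e_k=e_{k+1}\circ d$. We identify $M$ with $e_0(M)$, and we put $\mathcal C_n=\mathcal C(\mathcal A_n)$.

Thus $\mathcal C_1$ is generated by elements $y_k=e_k(x)$ with $y_k=y_{k+1}y_{k+1}$. Similarly, $\mathcal C_2$ is the direct limit of copies of $\mathcal A_2$ under the map $x_i\mapsto x_1(x_2x_i)$.

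A *frame system* for a countable algebra $N$ is a nonempty set $\mathcal F$ of embeddings of $M$ into $N$ with the following two properties.

(a) If $e\in\mathcal F$ and $s\in\mathcal P(M)$, then $e\circ s\in\mathcal F$, and $e=f\circ s$ for some $f\in\mathcal F$.

(b) If $e\in\mathcal F$ and $B\subseteq N$ is finite, then $e=f\circ s$ for some $s\in\mathcal P(M)$ and some $f\in\mathcal F$ with $B\subseteq f(M)$.

The maps $e_k\circ p$, for $k<\omega$ and $p\in\mathcal P(M)$, will be called the *frames* of $\mathcal C(M)$.

**Lemma 4.**

(i) *For every $s\in\mathcal P(M)$ there are $m<\omega$ and $r\in\mathcal P(M)$ with $d^m=r\circ s$.*

(ii) *The frames form a frame system for $\mathcal C(M)$.*

*Proof.* (i) Let $D$ be the set of all $s$ for which such $m$ and $r$ exist. If $s\circ t\in D$, then $t\in D$. Also $s\in D$, because $s\circ t=st\circ s$. So each $a_i$ is in $D$.

If $d^m=r\circ s$ and $d^l=r'\circ t$, then
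$$d^{m+l}=r\circ s\circ r'\circ t=r\circ sr'\circ s\circ t.$$
So $D$ is closed under $\circ$. Finally, if $a,b\in M\cap D$, then $ab\circ a=a\circ b\in D$, and so $ab\in D$. Hence $D=\mathcal P(M)$.

(ii) Let $e=e_k\circ p$. Clearly $e\circ s$ is a frame. If $d^m=r\circ s$, then
$$e=e_{k+m}\circ r\circ s\circ p=(e_{k+m}\circ r\circ sp)\circ s.$$
This proves (a). For (b), take $f=e_l$ with $l$ large. ∎

**Lemma 5.**

(i) *Let $\mathcal F,\mathcal F'$ be frame systems for $N,N'$, and let $e\in\mathcal F$, $e'\in\mathcal F'$. There is an isomorphism $\theta:N\to N'$ with $\theta\circ e=e'$.*

(ii) *Each left multiplication of $\mathcal C(M)$ agrees, on each finite set, with an automorphism. Hence application is elementary in $\mathcal C(M)$.*

*Proof.* (i) Consider the partial isomorphisms $f'\circ f^{-1}$, where $f\in\mathcal F$ and $f'\in\mathcal F'$. Let $c\in N$. By (b), $f=g\circ s$ for some $s$ and some $g\in\mathcal F$ with $c\in g(M)$. By (a), $f'=g'\circ s$ for some $g'\in\mathcal F'$. Then $g'\circ g^{-1}$ extends $f'\circ f^{-1}$ and is defined at $c$. The same argument applies with the two sides exchanged. So we may go back and forth, starting from $e'\circ e^{-1}$.

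(ii) Let $c\in\mathcal C(M)$ and let $B$ be finite. Choose a frame $e$ with $B\subseteq e(M)$ and $c=e(a)$ for some $a\in M$. Then $L_c\circ e=e\circ a$, which is again a frame. By (i), some automorphism agrees with $L_c$ on $e(M)$. ∎

**Remarks.** By Lemma 5(i), the algebra $\mathcal C(M)$ does not depend on the choice of generators, up to isomorphism over $M$.

Say that $a$ *divides* $c$ if $c=ab$ for some $b$. If application is elementary in an algebra, then
$$a\text{ divides }c\iff ac=(aa)c.\tag{1}$$
The forward implication is the left distributive law. Conversely, if $ac=(aa)c$, then $L_a(a)$ divides $L_a(c)$, and so $a$ divides $c$. The same criterion is known for Dehornoy's operation on braids [5].

For $u,v\in\mathcal C_n$, write $u\approx v$ if $u$ and $v$ have the same divisors in $\mathcal C_n$. By (1), this equivalence relation is defined by a universal formula without parameters.

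**Lemma 6.** *If $e$ is a frame of $\mathcal C_n$, then the $\approx$-class of $e(x_i)$ is $\{e(x_1),\dots,e(x_n)\}$.*

*Proof.* Suppose that $e(x_i)=ab$. Write $e=f\circ s$, with $a=f(a')$ and $b=f(qx_l)$. Then $sx_i=(a'\circ q)x_l$, so $s=a'\circ q$ by Lemma 3(i). Therefore $e(x_k)=a\,f(qx_k)$ for every $k$. Hence the elements $e(x_1),\dots,e(x_n)$ all have the same divisors.

For the converse we first make an observation. Suppose that $au\approx v$. Then $v=av'$ for some $v'$, and $u\approx v'$ because $L_a$ is elementary. By induction on $|P|$, it follows that if $P\in\mathcal P(\mathcal C_n)$ and $Pu\approx v$, then $v=Pv'$ for some $v'$.

Now let $v\approx e(x_i)$. Write $e=f\circ p$ with $v=f(w)$, and let $w=qx_k$. By the observation, $f(w)=f(p)v'$ for some $v'\in\mathcal C_n$. Write $f=g\circ s$ with $v'=g(w')$. Then in $\mathcal A_n$ we have
$$sw=(sp)w'.\tag{2}$$
Project (2) to $\mathcal A$ and apply Lemma 2. This gives $\bar w=\bar pc$ for some $c\in\mathcal A$. Write $c=p'x$. Then $\bar q=\bar p\circ p'$, so $|q|\ge|p|$. The roles of $px_i$ and $qx_k$ can be exchanged, so $|p|\ge|q|$ as well. Hence $p'=1$ and $\bar w=\bar px$.

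Suppose that $w\ne px_k$. These two elements have the same projection and the same last variable, so
$$\delta(w,px_k)<_L\bar px.\tag{3}$$
Compare (2) with $s(px_k)=(sp)(sx_k)$. By left cancellation, $w'$ and $sx_k$ are distinct and have the same projection. Lemma 3(ii) now gives
$$\bar s\,\delta(w,px_k)=\delta\bigl(sw,\,s(px_k)\bigr)=(\bar s\bar p)\,\delta(w',sx_k).$$
By Lemma 2, $\delta(w,px_k)=\bar pc'$ for some $c'\in\mathcal A$. But $\bar pc'\ge_L\bar px$, which contradicts (3). So $w=px_k$, and $v=e(x_k)$. ∎

A *basis* of $\mathcal C_n$ is an enumeration, without repetitions, of an $\approx$-class. Every element of $\mathcal C_n$ has the form $e(x_i)$ for some frame $e$. So by Lemma 6 the bases are exactly the sequences $(e(x_{\pi1}),\dots,e(x_{\pi n}))$, where $e$ is a frame and $\pi$ is a permutation.

We turn to $\mathcal C_1$. It is linearly ordered by $<_L$, and every endomorphism preserves this ordering. Each element of $\mathcal C_1$ is above $y_k$ for all large $k$. By Lemma 3(i), every endomorphism of $\mathcal A$ is multiplication by a member of $\mathcal P(\mathcal A)$. Consequently every homomorphism from $\mathcal A$ to $\mathcal C_1$ is a frame.

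The next lemma provides a substitute for critical points. Definability is needed in its second part, since $y_k\mapsto y_ky_k$ defines a nontrivial automorphism of $\mathcal C_1$.

**Lemma 7.**

(i) *Let $e$ be a frame of $\mathcal C_1$. An element fixed by every automorphism which fixes $e(x)$ lies in $e(\mathcal A)$.*

(ii) *Let $j$ be an endomorphism of $\mathcal C_1$, other than the identity, which is definable with parameters. Then the range of $j$ has a strict lower bound.*

*Proof.* (i) Let $c$ be such an element. Write $e=f\circ s$ with $c=f(u)$, and write $f=g\circ s$. The frame $f'=g\circ(ss)$ satisfies
$$f'\circ s=g\circ(ss)\circ s=g\circ s\circ s=e.$$
So an automorphism carrying $f$ to $f'$ fixes $e(x)$, and therefore fixes $c$. This means that $su=(ss)u$. By Lemma 2, $u=su'$ for some $u'\in\mathcal A$, and so $c=e(u')$.

(ii) After discarding finitely many of the $e_k$ and renumbering, we may assume that $j$ is definable from $y_0$. Then $j$ commutes with every automorphism fixing $y_0$. An automorphism fixing $y_k$ also fixes $y_0$, and hence fixes $j(y_k)$. So by (i),
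$$j(y_k)=e_k(s_k)\quad\text{for some }s_k\in\mathcal A.$$
If $j$ fixed infinitely many of the $y_k$, it would be the identity. So $s_{k+1}\ne x$ for all large $k$.

Fix such a $k$. Put $b=x^{(k)}$ and $s=s_{k+1}$, and write $s=qx$ with $q\in\mathcal P$. Then $j\circ e_{k+1}=e_{k+1}\circ q$.

We have $b\circ x^k=x^k\circ x=x^{k+1}$. So the frame $f=e_{k+1}\circ b$ satisfies $f\circ x^k=e_0=e_k\circ x^k$. An automorphism carrying $e_k$ to $f$ therefore fixes $y_0$, and so commutes with $j$. It follows that
$$j(f(x))=f(s_k)=e_{k+1}(bs_k).$$
On the other hand,
$$j(f(x))=j(e_{k+1}(bx))=e_{k+1}(q(bx))=e_{k+1}((qb)s).$$
Hence $(qb)s=bs_k$.

By Theorem 1(i), $b<_Lqb$. So $qb$ has a normal representation $ba_1\cdots a_m$ with $m\ge1$. Its last operation is $\cdot$ because $|qb|=1$. If $s\le_Lb$, then $ba_1\cdots a_ms$ and $bs_k$ are two different normal representations of the same element, contrary to Theorem 1(iii). So $b<_Ls$, which says that
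$$y_1=e_{k+1}(b)<_Lj(y_{k+1}).$$
This holds for all large $k$. Since every element lies above some such $y_{k+1}$, the whole range of $j$ lies above $y_1$. ∎

Call an algebra an *$\mathcal A$-limit* if it is the union of an increasing sequence of subalgebras isomorphic to $\mathcal A$. Let $\mathcal E$ be the set of elementary embeddings of $\mathcal C_1$ into itself, other than the identity, which are definable with parameters.

**Theorem.**

(i) *An algebra has an extension in which application is elementary if and only if it is left cancellative.*

(ii) *Let $M$ be finitely generated and left cancellative. Then $\mathcal C(M)$ is a least such extension: it embeds over $M$ into every extension of $M$ in which application is elementary.*

(iii) *$\mathcal C_n$ is the prime model of its theory, and any two finite sequences of the same type in $\mathcal C_n$ are conjugate under an automorphism. An endomorphism of $\mathcal C_n$ is elementary if and only if it sends bases to bases. If $m<n$, there is a $\Sigma_2$ sentence true in $\mathcal C_n$ and false in $\mathcal C_m$.*

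(iv) *The automorphism group of $\mathcal C_1$ is transitive, and every endomorphism of $\mathcal C_1$ is elementary. Every $\mathcal A$-limit embeds into $\mathcal C_1$. Up to isomorphism, $\mathcal C_1$ is the only $\mathcal A$-limit in which every element is a square.*

(v) *$\mathcal E$ is nonempty and closed under application and composition, and $<_L$ is irreflexive on $\mathcal E$. For every $j\in\mathcal E$ we have $\mathcal A_j\cong\mathcal A$ and $\mathcal P_j\cong\mathcal P$.*

*Proof.* (i) Elementary maps are injective, so the condition is necessary.

Conversely, let $M$ be left cancellative. Consider the theory consisting of the diagram of $M$, the left distributive law, and all sentences
$$\forall a\,\forall z_1\cdots\forall z_k\ \bigl(\varphi(z_1,\dots,z_k)\leftrightarrow\varphi(az_1,\dots,az_k)\bigr).$$
By Lemma 5(ii), each finite part of this theory holds in $\mathcal C(M_0)$ for some finitely generated subalgebra $M_0$ of $M$. By compactness, the theory has a model.

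(ii) Let application be elementary in $N$, and let $f:M\to N$ be an embedding. We find an embedding $g:M\to N$ with $g\circ d=f$.

Put $b_i=f(a_i)$, and let $\psi(u_1,\dots,u_n)$ be the formula
$$\exists z_1\cdots\exists z_n\ \bigwedge_{i\le n}u_i=z_1(z_2(\cdots(z_nz_i))).$$
This formula holds of the images of $b_1,\dots,b_n$ under $L_{b_1}\circ\cdots\circ L_{b_n}$, with witnesses $z_i=b_i$. That map is elementary, so $\psi$ holds of $b_1,\dots,b_n$ themselves.

Let $z_1,\dots,z_n$ be witnesses, and put $h=L_{z_1}\circ\cdots\circ L_{z_n}$. Then $h$ is an injective endomorphism of $N$ with $h(z_i)=b_i$. So $g=h^{-1}\circ f$ is a well defined embedding with $g(a_i)=z_i$. Moreover $g(da_i)=h(z_i)=f(a_i)$ for each $i$, so $g\circ d=f$.

Starting with the inclusion $f_0$ of $M$ in $N$, we thus obtain embeddings $f_k$ with $f_k=f_{k+1}\circ d$. Together they define an embedding of $\mathcal C(M)$ into $N$ over $M$.

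(iii) Let $\pi$ be an automorphism of $\mathcal A_n$ which permutes the generators. As maps on $\mathcal A_n$, we have $\pi\circ s=\pi(s)\circ\pi$ for each $s\in\mathcal P(\mathcal A_n)$. It follows that the maps $e\circ\pi$, for $e$ a frame, also form a frame system. By Lemma 5(i), the automorphism group of $\mathcal C_n$ is therefore transitive on bases.

Every finite sequence in $\mathcal C_n$ has the form $\vec t(\vec b\,)$, for some terms $\vec t$ and some basis $\vec b$. Its orbit is defined by the formula

> "$\vec u=\vec t(\vec z\,)$ for some basis $\vec z$",

which is first order by Lemma 6. So sequences of the same type are conjugate, and every type realized in $\mathcal C_n$ is isolated. A countable structure with the latter property is a prime model of its theory [7].

An elementary endomorphism preserves the definable notion of basis. Conversely, an endomorphism which sends bases to bases agrees with an automorphism on the subalgebra generated by any given basis. Every finite set lies in such a subalgebra, so the endomorphism is elementary.

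Finally, "there are $n$ distinct, pairwise $\approx$-equivalent elements" is a $\Sigma_2$ sentence. By Lemma 6 it holds in $\mathcal C_n$ and fails in $\mathcal C_m$ for $m<n$.

(iv) In $\mathcal C_1$ every element is a basis. So the first two assertions follow from the proof of (iii).

Let $N$ be an $\mathcal A$-limit. Then $N$ is the union of the ranges of embeddings $h_k:\mathcal A\to N$ with $h_k=h_{k+1}\circ s_k$, for some $s_k\in\mathcal P(\mathcal A)$. By (a), we may choose frames $f_k$ of $\mathcal C_1$ with $f_k=f_{k+1}\circ s_k$. Then $h_k(a)\mapsto f_k(a)$ embeds $N$ into $\mathcal C_1$.

In $\mathcal C_1$ every element is a square, because $y_0$ is one and the automorphism group is transitive. Now suppose that every element of the $\mathcal A$-limit $N$ is a square. Let $\mathcal F$ be the set of all homomorphisms from $\mathcal A$ to $N$. Each of them has the form $h_k\circ s$, so they are embeddings and (b) holds.

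To prove (a), let $e\in\mathcal F$ and $s\in\mathcal P(\mathcal A)$ be given. By Lemma 4(i), write $x^m=r\circ s$. Extracting $m$ square roots of $e(x)$ gives $g\in\mathcal F$ with $g\circ x^m=e$. Then $e=(g\circ r)\circ s$. So $\mathcal F$ is a frame system, and $N\cong\mathcal C_1$ by Lemma 5(i).

(v) Each $L_a$ is definable from $a$ and is elementary. It is not the identity, because $u<_Lau$. So $\mathcal E\ne\emptyset$.

For an endomorphism $k$ of $\mathcal C_1$, let $B(k)$ be the set of strict lower bounds of the range of $k$. This is an initial segment of $\mathcal C_1$. It is empty for the identity, and by Lemma 7(ii) it is nonempty for every $k\in\mathcal E$.

Let $j,k\in\mathcal E$, and take $a\in B(k)$. By the proof of (iii), there is an automorphism $\theta$ which agrees with $j$ on $a$ and on the parameters in a definition of $k$. Then $jk=\theta\circ k\circ\theta^{-1}$. Hence $j(a)=\theta(a)\in B(jk)$. Also $j(a)\in B(j\circ k)$, because $j$ preserves $<_L$. But $j(a)\notin B(j)$. Since initial segments are linearly ordered by inclusion, we conclude that
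$$B(j)\subsetneq B(jk)\qquad\text{and}\qquad B(j)\subsetneq B(j\circ k).$$
Thus neither $jk$ nor $j\circ k$ is the identity, and both lie in $\mathcal E$. Moreover $j<_Lj'$ implies $B(j)\subsetneq B(j')$, so $<_L$ is irreflexive on $\mathcal E$.

We finish as in [8]. The homomorphism from $\mathcal P$ onto $\mathcal P_j$ which sends $x$ to $j$ preserves $<_L$. This relation is linear on $\mathcal P$ and irreflexive on $\mathcal P_j$, so the homomorphism is injective. It carries $\mathcal A$ onto $\mathcal A_j$. ∎

Part (v) is the statement which Theorem 1(ix) and (x) of [9] make about the embeddings of $V_\lambda$, now proved for a countable structure in ZFC. We do not know whether every member of $\mathcal E$ is a composite of left multiplications. For several generators, the left multiplications already suffice.

**Corollary.** *For each $n$, the maps $L_{x_1},\dots,L_{x_n}$ are definable elementary embeddings of $\mathcal C_n$ into itself, none of them onto. Their closure under application is isomorphic to $\mathcal A_n$. Their closure under application and composition is the free algebra for $\Sigma$ on $n$ generators.*

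*Proof.* For $p=a_1\circ\cdots\circ a_k\in\mathcal P(\mathcal A_n)$, let $L_p=L_{a_1}\circ\cdots\circ L_{a_k}$, acting on $\mathcal C_n$. This map is elementary by Lemma 5(ii), and it is definable from $a_1,\dots,a_k$.

By the definition of application, $L_p$ applied to $L_q$ is $L_{pq}$. Also $L_p\circ L_q=L_{p\circ q}$. By Lemma 3(i), the element $L_p(x_1)=px_1$ determines $p$. So $p\mapsto L_p$ is an injective homomorphism for both operations, which gives the two isomorphisms.

If $L_a$ were onto, we would have $a=ab$ for some $b\in\mathcal C_n$. This equation would hold in the range of a single frame. Projecting it to $\mathcal A$ would contradict Theorem 1(i). ∎
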